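\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}_+}
\newcommand{\mfy}{\mathfrak{y}}
\newcommand{\mfs}{\mathfrak{s}}
\newcommand{\mfD}{\mathfrak{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Sums of products of free random variables]
{Sharp limit theorems for sums of products\\ of free random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho$ be a probability measure on $[0,\infty)$ with mean one and
variance $\gamma$. Sakuma and Yoshida proved that a dilation of
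$(\rho^{\boxtimes n})^{\boxplus n}$ converges to the law $\mfy_\gamma$ with
$S$--transform $e^{-\gamma z}$. For every such $\rho$ we determine the exact
order of the Kolmogorov distance between the normalized measure
$(\rho^{\boxtimes p})^{\boxplus q}$ and $\mfy_{\gamma p/q}$, uniformly over
all $p,q\ge1$. We also prove a Berry--Esseen inequality with an absolute
constant for unequal factors. We then drop all moment assumptions and give a
necessary and sufficient condition for convergence, for both free and boolean
sums. It identifies all limit laws, and shows that the second moment in the
theorem of Sakuma and Yoshida is necessary.
\end{abstract}

\maketitle

\section{Introduction}
For sums of independent random variables, much more is known than the central
limit theorem (CLT) itself. The Berry--Esseen inequality bounds the error, and
truncated moments describe its true size \cite{Ha82}. Without moments, there
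are necessary and sufficient conditions for convergence, and the possible
limits are the infinitely divisible laws \cite{Fe71}. For sums of products,
the limit depends also on how the number of summands grows with the number of
factors \cite{BBM05}.

In free probability, the Berry--Esseen bound for identically distributed
summands with a third moment is due to Chistyakov and G\"otze \cite{CG1}.
Maejima and Sakuma \cite{MS26} recently obtained the bound by the Lyapunov
fraction for unequal summands. For products, there is a law of large numbers
\cite{Tu10,HM13} and a limit theory for infinitesimal arrays \cite{BW08,CG2}.
Rates in the multiplicative CLT were given by Banna, Gilliers and Tseng
\cite{BGT25}.

Sums of products were studied by Sakuma and Yoshida \cite{SY13}. Let $\rho$ be
a probability measure on $[0,\infty)$ with mean one and variance
$\gamma\in(0,\infty)$, let $D_c$ denote dilation by $c$, and put
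\[
 \mu_{p,q}=D_{1/q}\big((\rho^{\boxtimes p})^{\boxplus q}\big).
\]
Their main theorem says that $\mu_{n,n}$ converges weakly to the law
$\mfy_\gamma$ whose $S$--transform is $e^{-\gamma z}$, and that a parallel
statement holds for boolean sums. Arizmendi and Vargas \cite{AV12} found a
combinatorial proof, and Arizmendi, Fujie and Ueda \cite{AFU23} a finite free
analogue. A related scheme mixing $\boxplus$ and $\uplus$ is treated in
\cite{HSTU26}. We know of no earlier rate of convergence for this theorem, and
of no converse.

In this paper we find the exact order of the error in the Kolmogorov distance
$\Delta$. If $\rho=\mfy_\gamma$, then $\mu_{p,q}=\mfy_{\gamma p/q}$. Otherwise
let $k\ge2$ be the largest order up to which the moments of $\rho$ and
$\mfy_\gamma$ agree. Our main result, Theorem \ref{exact}, is that for
\emph{all} $p,q\in\N$,
\[
 \Delta(\mu_{p,q},\mfy_{\gamma p/q})\asymp
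 T^{2-k}\int|y-1|^k\min\Big(1,\frac{|y-1|}{T}\Big)\rho(dy),
 \qquad T=\min(q,\sqrt{pq}),
\]
with constants depending only on $\rho$. No assumption is added to that of
\cite{SY13}. In particular, the error tends to zero as $q\to\infty$ uniformly
in $p$, from the range of the additive CLT ($p=1$) to that of the
multiplicative law of large numbers ($p\gg q$). For $p=q=n$ it is $O(1/n)$
exactly when $\rho$ has a third moment. Theorem \ref{BE} gives an upper bound
with an absolute constant and allows unequal factors.

We also treat measures without moments, which may vary with $n$. For arbitrary
$p_n,q_n\to\infty$, Theorem \ref{crit} is a necessary and sufficient condition
for a scaling limit to exist, and the condition is the same for $\boxplus$ and
$\uplus$. It yields the converse of both parts of the theorem of Sakuma and
Yoshida. The boolean limits are exactly the $\boxtimes$--infinitely divisible
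laws, and the free limits are their images under the boolean-to-free
Bercovici--Pata bijection. One fixed measure $\rho$ produces all of them.

Section 2 collects the facts on transforms that we need. In Section 3 we
expand the $S$--transform, convert estimates of $S$--transforms into estimates
of $\Delta$, and prove the quantitative theorems. Section 4 contains the
theory without moments and the description of the limit distributions.

\section{Preliminaries}
We write $\PP$ for the set of Borel probability measures on $[0,\infty)$
\emph{other than} $\delta_0$, and $\C^+$ for the open upper half plane. The
$j$th moment of $\mu$ is $m_j(\mu)$, its image under $y\mapsto cy$ is
$D_c\mu$, and
\[
 \Delta(\mu,\nu)=\sup_x|\mu((x,\infty))-\nu((x,\infty))|.
\]

\subsection{Transforms and convolutions}
For $\mu\in\PP$ let
\[
 \Psi_\mu(u)=\int\frac{uy}{1-uy}\,\mu(dy)\quad(u\in\C\setminus[0,\infty)),
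 \qquad H_\mu(x)=-\Psi_\mu(-x)\quad(x>0).
\]
Then $\Psi_\mu(\C^+)\subset\C^+$, and $H_\mu$ increases strictly from $0$ to
$1-\mu(\{0\})$. The $S$--transform on $(\mu(\{0\})-1,0)$ and the
$\Sigma$--transform are given by
\begin{equation}\label{Sdef}
 S_\mu(-H_\mu(x))=x\,\frac{1-H_\mu(x)}{H_\mu(x)},\qquad
 \Sigma_\mu(z)=S_\mu\Big(\frac z{1-z}\Big).
\end{equation}
The function $S_\mu$ is real analytic, its restriction to any interval
determines $\mu$, and $S_\mu(0-)=1/m_1(\mu)$. It is nonincreasing, since
$xH_\mu'\le H_\mu(1-H_\mu)$ by Jensen's inequality. If $\mu$ has compact
support, $S_\mu$ extends analytically to a neighbourhood of $0$.

\begin{prop}[\cite{BV93,BN08}]\label{basic}
For $\mu,\nu\in\PP$, $q\in\N$ and $c>0$, we have
$S_{\mu\boxtimes\nu}=S_\mu S_\nu$, $S_{D_c\mu}=S_\mu/c$, and
\[
 S_{\mu^{\boxplus q}}(z)=\frac1qS_\mu\Big(\frac zq\Big),\qquad
 \Sigma_{\mu^{\uplus q}}(z)=\frac1q\Sigma_\mu\Big(\frac zq\Big).
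\]
Moreover, for $\star\in\{\boxplus,\boxtimes\}$,
\begin{equation}\label{contr}
 \Delta(\mu\star\nu,\mu'\star\nu')\le\Delta(\mu,\mu')+\Delta(\nu,\nu').
\end{equation}
\end{prop}

Inequality \eqref{contr} is \cite[Propositions 4.13 and 4.14]{BV93}. In each
identity, the two sides are defined at the same points of $(-1,0)$. This uses
the formulas $(\mu\boxtimes\nu)(\{0\})=\max(\mu(\{0\}),\nu(\{0\}))$ and
$\mu^{\boxplus q}(\{0\})=\max(0,q\mu(\{0\})-q+1)$ from \cite{Be03,BV98}.
We use the continuity theorem in the following real form.

\begin{lem}\label{cont}
A sequence $\mu_n\in\PP$ converges weakly to some $\mu\in\PP$ if and only if,
for each sufficiently small $t>0$, $S_{\mu_n}(-t)$ is defined for large $n$
and has a limit in $(0,\infty)$. In that case $S_{\mu_n}\to S_\mu$ locally
uniformly on $(\mu(\{0\})-1,0)$.
\end{lem}
\begin{proof}
Weak convergence gives locally uniform convergence of $H_{\mu_n}$, and hence
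of the inverse functions. Conversely, the condition says that
$x_n(t)=H_{\mu_n}^{-1}(t)$ has a limit $x(t)\in(0,\infty)$. Since
$\mu_n([1/x_n(t),\infty))\le2t$, the sequence is tight. Any limit point $\mu$
satisfies $H_\mu(x(t))=t$ for all small $t$. This excludes $\delta_0$ and
determines $\mu$.
\end{proof}

\subsection{Infinite divisibility}
For a finite measure $\tau$ on the compact space $[0,\infty]$, with total mass
$\|\tau\|$, put
\[
 V_\tau(t)=(t-1)\int_{[0,\infty]}\frac{1+y}{1+ty}\,\tau(dy),\qquad t>0.
\]
The first part of the next statement is \cite[Theorem 6.13]{BV93} after a
change of variable. The second part is from \cite{BN08}.

\begin{prop}\label{id}
For each $\tau$ there is $\mfs[\tau]\in\PP$ with
$\Sigma_{\mfs[\tau]}(-t)=e^{V_\tau(t)}$, and the dilations of these measures
are exactly the $\boxtimes$--infinitely divisible laws in $\PP$. The image
$\mfy[\tau]\in\PP$ of $\mfs[\tau]$ under the Bercovici--Pata bijection
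$\nu\mapsto(\nu^{\boxplus2})^{\uplus1/2}$ is $\boxplus$--infinitely divisible
and satisfies $S_{\mfy[\tau]}(-t)=e^{V_\tau(t)}$.
\end{prop}

For $\theta>0$, the law $\mfy_\theta=D_{e^{-\theta}}\mfy[\theta\delta_0]$ has
$S$--transform $e^{-\theta z}$. It has compact support, mean one and variance
$\theta$; see \cite{Bi97,SY13}.

\section{Quantitative limit theorems}
Until Section \ref{secexact}, the letters $C,c$ denote positive absolute
constants unless we say otherwise. Truncation followed by a uniform estimate
of the linearizing transform is also the strategy of \cite{MS26}, where the
proof ends with a smoothing inequality. Here the approximating law
$\mfy_\theta$ degenerates both as $\theta\to0$ and as $\theta\to\infty$. We
therefore use a direct comparison, Lemma \ref{comp}, whose constant does not
depend on $\theta$.

\subsection{Expansion of the $S$--transform}
Let $\rho\in\PP$ have mean one and variance $\gamma<\infty$. Let $X\ge-1$ be a
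classical random variable such that $1+X$ has law $\rho$. For $T>0$ put
\[
 \ell_\rho(T)=\E\big[X^2\min(1,|X|/T)\big],\qquad
 r=\max(\gamma,\sqrt\gamma)/T.
\]
With $a=\max(\gamma,\sqrt\gamma)/4$, the bound $\E|X|\le2$ gives
$\E[X^2;|X|\le a]\le\min(2a,a^2)\le\gamma/2$. Hence
\begin{equation}\label{rl}
 \gamma\min(1,r)\le8\,\ell_\rho(T).
\end{equation}
Let $\mfD_0=\mfD_0(\rho,T)$ be the interior of the convex set
\[
 \{z\in\C:\ |z|\le5/T,\ X\re z\le3/4\text{ a.s.}\}.
\]
It contains all small negative numbers. For $j=1,2$ define the open sets
$\mfD_j=\{\lambda z:z\in\mfD_{j-1},\ |\lambda-1|\le1/60\}$. On $\mfD_0$ we have
$|1-zX|\ge1/4$, and so $1+|zX|\le2+|1-zX|\le9|1-zX|$. It follows that
\begin{equation}\label{D2}
 |\omega|\le6/T,\qquad 1+|\omega X|\le15\,|1-\omega X|\qquad(\omega\in\mfD_2).
\end{equation}
Thus the function
\[
 A_\rho(\omega)=\E\,\frac{X^2}{1-\omega X}
\]
is analytic and bounded by $15\gamma$ on $\mfD_2$.

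\begin{lem}\label{exp}
There is an absolute constant $c_1\in(0,1)$ with the following property. If
$r\le c_1$, there is an analytic function $h$ on $\mfD_1$ which equals
$-\log S_\rho$ at small negative arguments and satisfies the following.
\begin{enumerate}[{\rm (1)}]
\item $|h'(z)-\gamma|\le C\ell_\rho(T)$ for $z\in\mfD_0$.
\item Let $\gamma_*>0$ and $A_*=A_{\mfy_{\gamma_*}}$. Suppose that
$\gamma\le2\gamma_*$ and that $T$ exceeds a constant depending only on
$\gamma_*$. Then for each $z\in\mfD_1$ there is $\omega\in\mfD_2$ with
$|\omega-z|\le|z|/60$ and
\[
 \tfrac12|z|\,|A_\rho(\omega)-A_*(\omega)|\le|h(z)-\gamma_*z|
 \le2|z|\,|A_\rho(\omega)-A_*(\omega)|.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Write $A=A_\rho(\omega)$. Since $\E X=0$, we have $\E[X/(1-\omega X)]=\omega A$
and $\E[1/(1-\omega X)]=1+\omega^2A$. For small $\omega<0$, put
$u=\omega/(1+\omega)$ and $z=\Psi_\rho(u)=\E[\omega(1+X)/(1-\omega X)]$. Then
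$1+z=(1+\omega)(1+\omega^2A)$, and
\begin{equation}\label{param}
 z=\omega\big(1+\omega(1+\omega)A\big),\qquad
 -\log S_\rho(z)=\log\Big(1+\frac{\omega A}{1+\omega^2A}\Big).
\end{equation}
By \eqref{D2}, on $\mfD_2$ we have
\[
 |\omega A|+|\omega^2A|\le Cr,\qquad
 |A-\gamma|\le\E\frac{X^2|\omega X|}{|1-\omega X|}\le C\ell_\rho(T).
\]
Given $z\in\mfD_1$, we solve the first equation of \eqref{param} in the form
$\omega=\lambda z$. It suffices that
\[
 \lambda-1+\lambda^2z(1+\lambda z)A_\rho(\lambda z)=0.
\]
If $c_1$ is small, Rouch\'e's theorem gives exactly one root in
$|\lambda-1|<1/60$. It is simple, so it is analytic in $z$. It is real for
real $z$, and $|\lambda-1|\le Cr$. Define $h(z)$ by the last expression in
\eqref{param}.

(1) We have $h(z)=zA\,(1+O(r))$. By \eqref{rl},
\[
 |h(z)-\gamma z|\le C|z|(\ell_\rho(T)+\gamma r)\le C|z|\ell_\rho(T)
 \qquad(z\in\mfD_1).
\]
Now apply Cauchy's estimate on the circle of radius $|z|/60$ about
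$z\in\mfD_0\setminus\{0\}$. If $0\in\mfD_0$, use continuity there.

(2) Put
\[
 \Phi(\omega,a)=\log\Big(1+\frac{\omega a}{1+\omega^2a}\Big)
 -\gamma_*\omega\big(1+\omega(1+\omega)a\big).
\]
Then $h(z)-\gamma_*z=\Phi(\omega,A_\rho(\omega))$. The function $A_*$ is
analytic near $0$, and \eqref{param} for $\mfy_{\gamma_*}$ shows that
$\Phi(\omega,A_*(\omega))=0$ there. Finally,
$\partial_a\Phi=\omega(1+O(|\omega|))$ uniformly for $|a|\le30\gamma_*$, with
a constant depending on $\gamma_*$. Integrate this from $A_*(\omega)$ to
$A_\rho(\omega)$.
\end{proof}

\subsection{From the $S$--transform to the Kolmogorov distance}
For $u\in\C^+$ let $U_\mu(u)=-\int\arg(1-uy)\,\mu(dy)$. If $x>0$ is not an
atom of $\mu$, then $U_\mu(u)\to\pi\mu((x,\infty))$ as $u\to1/x$. Hence
\begin{equation}\label{U}
 \pi\Delta(\mu,\nu)\le\sup_{u\in\C^+}|U_\mu(u)-U_\nu(u)|.
\end{equation}
We abbreviate $\Psi_{\mfy_\theta}$ and $U_{\mfy_\theta}$ to $\Psi_\theta$ and
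$U_\theta$. For $w\in\C^+$ put
\[
 f_\theta(w)=\log\frac w{1+w}-\theta w,\qquad
 J(w)=\int_0^1\frac{ds}{|w+s|^2},
\]
so that $\arg\frac w{1+w}=J(w)\im w\in(0,\pi)$. Let
$\Omega_\theta=\{w\in\C^+:J(w)>\theta\}$. The function $J$ increases when
$\re w$ moves towards $-1/2$, and when $\im w$ decreases. Therefore
$\Omega_\theta$ and $\Omega_\theta\cap\{\re w<0\}$ are connected.

Let $N(d)$ be the open $d$--neighbourhood of $[-1,0]$ in $\C$. If the point of
$[-1,0]$ nearest to $w$ is $-s_0$, at distance $d$, then
$|w+s|^2\ge d^2+(s-s_0)^2$ for $s\in[0,1]$. Thus $J(w)\le\min(d^{-2},\pi/d)$.
With $d_\theta=\min(\theta^{-1/2},\pi/\theta)$ we obtain
\begin{equation}\label{geom}
 \Omega_\theta\subset N(d_\theta),\qquad \theta d_\theta(1+d_\theta)\le\pi+1.
\end{equation}
The first assertion of the next lemma goes back to Biane \cite{Bi97}.

\begin{lem}\label{ytheta}
$\Psi_\theta$ is a bijection from $\C^+$ onto $\Omega_\theta$ with inverse
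$e^{f_\theta}$. For $u\in\C^+$, real $s$ and $\theta'>0$,
\begin{equation}\label{lip}
 |U_\theta(e^su)-U_\theta(u)|\le d_\theta|s|,\qquad
 |U_{\theta'}(u)-U_\theta(u)|\le(\pi+1)\Big|\log\frac{\theta'}\theta\Big|.
\end{equation}
\end{lem}
\begin{proof}
The identity $f_\theta(\Psi_\theta(u))=\log u$ holds for small $u\in\C^+$, and
hence on $\C^+$. Taking imaginary parts gives
$\Psi_\theta(\C^+)\subset\Omega_\theta$. On $\Omega_\theta$ we have
$0<\im f_\theta<\pi$, so $\Psi_\theta(e^{f_\theta(w)})$ is analytic there. It
equals $w$ on the open set $\Psi_\theta(\C^+)$, and hence on $\Omega_\theta$.

Since $\partial_sU_\theta(e^su)=\im\Psi_\theta(e^su)\in(0,d_\theta)$, the
first inequality follows. For the second, put $w=\Psi_\theta(u)$. Then
\begin{equation}\label{pot0}
 -\int\log(1-uy)\,\mfy_\theta(dy)=\log(1+w)-\theta w^2/2,
\end{equation}
because both sides vanish as $u\to0$ and have differential $w\,d\log u$. For
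fixed $u$, the point $w$ is the only solution of $f_\theta(w)=\log u$ in
$\C^+$, and $f_\theta'(w)\ne0$. So $w$ is differentiable in $\theta$, with
$f_\theta'(w)\partial_\theta w=w$. The $\theta$--derivative of \eqref{pot0} is
therefore $wf'_\theta(w)\partial_\theta w-w^2/2=w^2/2$. By \eqref{geom},
$|\partial_\theta U_\theta(u)|\le|w|\im w\le(\pi+1)/\theta$.
\end{proof}

\begin{lem}\label{comp}
Let $\mu\in\PP$ have compact support and mean one, and let $\theta>0$ and
$0\le\eta\le1/2$. Suppose that $g=-\log S_\mu$ continues analytically to
$N(3d_\theta)$ and that $|g'-\theta|\le\eta\theta$ there. Then
$\Delta(\mu,\mfy_\theta)\le C\eta$.
\end{lem}
\begin{proof}
The function $g$ is real on the real axis, and $g(0)=0$.

\emph{Step 1.} We show that for every $u\in\C^+$,
\begin{equation}\label{glob}
 w:=\Psi_\mu(u)\in N(3d_\theta),\qquad \log u=\log\frac w{1+w}-g(w).
\end{equation}
Let $O\subset\C^+$ be the interior of the set where \eqref{glob} holds. It
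contains all small $u\in\C^+$. For $u\in O$ define
\[
 \theta'=\frac{\im g(w)}{\im w}.
\]
This is the mean of $\re g'$ over the segment from $\re w$ to $w$, so
$|\theta'-\theta|\le\eta\theta$. By \eqref{glob},
$0<\arg u=(J(w)-\theta')\im w$. Hence
$w\in\Omega_{\theta'}\subset N(2d_\theta)$. If $u_0\in\C^+$ is a limit point
of $O$, it follows that $\Psi_\mu$ maps a disc about $u_0$ into
$N(3d_\theta)$. The identity theorem then gives $u_0\in O$. Thus $O=\C^+$.

\emph{Step 2.} Fix $u\in\C^+$. We compare $\mu$ at this point with
$\mfy_{\theta'}$, where $\theta'$ depends on $u$ as above. The number
$s=g(w)-\theta'w$ is real, and $|s|\le2\eta\theta|w|$. Since
$f_{\theta'}(w)=\log u+s$, Lemma \ref{ytheta} gives $\Psi_{\theta'}(e^su)=w$.
As in \eqref{pot0}, we deduce from \eqref{glob} that
\[
 -\int\log(1-uy)\,\mu(dy)=\log(1+w)-\int_0^w\xi g'(\xi)\,d\xi.
\]
Integrating along the real axis to $\re w$ and then vertically, we get
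\[
 |U_\mu(u)-U_{\theta'}(e^su)|
 =\Big|\im\int_0^w\xi\,(g'(\xi)-\theta')\,d\xi\Big|\le2\eta\theta|w|\im w.
\]
Both $\im w$ and $d_{\theta'}$ are at most $2d_\theta$, and
$|w|\le1+2d_\theta$. So \eqref{lip} and \eqref{geom} give
\[
 |U_\mu(u)-U_\theta(u)|\le8\eta\theta d_\theta(1+2d_\theta)+2(\pi+1)\eta
 \le C\eta.
\]
The lemma follows from \eqref{U}.
\end{proof}

\subsection{A Berry--Esseen inequality}
Let $\rho_1,\dots,\rho_p\in\PP$ have mean one and finite variances $\gamma_i$,
with $B=\sum_i\gamma_i>0$. For $q\in\N$ put
\begin{gather*}
 \mu=D_{1/q}\big((\rho_1\boxtimes\dots\boxtimes\rho_p)^{\boxplus q}\big),\\
 \theta=\frac Bq,\qquad T=\min(q,\sqrt{Bq}),\qquad
 L=\frac1B\sum_{i=1}^p\ell_{\rho_i}(T).
\end{gather*}

\begin{thm}\label{BE}
There are absolute constants $C,c_0>0$ such that the following hold.
\begin{enumerate}[{\rm (1)}]
\item If $q\ge2$, and either $\rho_1=\dots=\rho_p$ or
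$\max_i\gamma_i\le c_0q$, then $\Delta(\mu,\mfy_\theta)\le CL$.
\item In all cases, $\Delta(\mu,\mfy_\theta)\le C(1+\theta)L$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $X_i$ and $r_i$ correspond to $\rho_i$ as in Section 3.1, and write
$\ell_i=\ell_{\rho_i}(T)$. The constant $c_0\in(0,1)$ will be chosen small.

\emph{Step 1: reductions.} If $\gamma_i>c_0q$ for some $i$, then $r_i>c_0$,
and $\ell_i\ge c_0\gamma_i/8$ by \eqref{rl}. Then $\theta L\ge c_0^2/8$, and
$L\ge c_0/8$ if the factors are equal. Since $\Delta\le1$, the assertions are
trivial in this case. So we may assume $\max_i\gamma_i\le c_0q$, and likewise
$L\le c_0$.

Now $\gamma_i/T\le\max(\gamma_i/q,\sqrt{\gamma_i/q})\le\sqrt{c_0}$. If $T=q$,
then also $\sqrt{\gamma_i}/T\le\sqrt{c_0}$. If $T=\sqrt{Bq}$, then
$(\sqrt{\gamma_i}/T)^3\le\gamma_i\min(1,r_i)/B\le8L$. In either case
$r_i\le2c_0^{1/3}$.

\emph{Step 2: truncation.} Let $M=\sqrt{Bq}/100$ if $q\ge2$, and $M=T/100$ if
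$q=1$. Then $M\ge T/100$, so $\E[X_i^2;|X_i|>M]\le100\ell_i$. Put
\[
 a_i=\E[X_i;|X_i|\le M]=-\E[X_i;|X_i|>M].
\]
We have $a_i^2\le100\ell_i$ and $|a_i|\le100\ell_i/M$. Also
$|a_i|\le\gamma_i/M\le100r_i\le1/2$ for small $c_0$. Define
\[
 \widetilde X_i=\frac{X_i1_{\{|X_i|\le M\}}-a_i}{1+a_i}.
\]
Then $\E\widetilde X_i=0$, $\widetilde X_i\ge-1$ and $|\widetilde X_i|\le4M$.
Let $\tilde\rho_i$ be the law of $1+\widetilde X_i$, and let $\tilde\mu$ be
built from the $\tilde\rho_i$ in the same way as $\mu$ from the $\rho_i$.
Replacing each $X_i$ by $X_i1_{\{|X_i|\le M\}}$ turns $\mu$ into the dilation
of $\tilde\mu$ by $\prod_i(1+a_i)$. Hence \eqref{contr}, \eqref{U} and
\eqref{lip} give
\begin{equation}\label{trunc}
 \Delta(\mu,\mfy_\theta)\le q\sum_i\mathbb P(|X_i|>M)
 +\theta^{-1/2}\sum_i|a_i|+\Delta(\tilde\mu,\mfy_\theta).
\end{equation}
The first two terms add up to at most $100(Bq/M^2+\sqrt{Bq}/M)L$. This is at
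most $CL$ if $q\ge2$, and at most $C(1+\theta)L$ if $q=1$.

We claim that
\begin{equation}\label{incl}
 w/q\in\mfD_0(\tilde\rho_i,T)\qquad\text{for all }w\in N(3d_\theta).
\end{equation}
Indeed, $z=w/q$ has the form $-t+z'$ with $0\le t\le1/q$ and
$|z'|<3/\sqrt{Bq}$, so $|z|<4/T$. If $q\ge2$, then
$\widetilde X_i\re z\le1/2+12M/\sqrt{Bq}<3/4$. If $q=1$, then
$|z\widetilde X_i|\le16M/T<3/4$.

\emph{Step 3: the truncated measure.} The variance $\tilde\gamma_i$ of
$\tilde\rho_i$ satisfies
\[
 (1+a_i)^2\tilde\gamma_i=\gamma_i-\E[X_i^2;|X_i|>M]-a_i^2.
\]
Thus $\tilde\gamma_i\le4\gamma_i$, and
$|\tilde\gamma_i-\gamma_i|\le C(\ell_i+\gamma_ir_i)\le C\ell_i$ by \eqref{rl}.
From $|\widetilde X_i|\le4\max(|X_i|,|a_i|)$ we get
$\ell_{\tilde\rho_i}(T)\le64(\ell_i+a_i^2)\le C\ell_i$. For small $c_0$,
Lemma \ref{exp} applies to each $\tilde\rho_i$ and provides a function
$\tilde h_i$. By Proposition \ref{basic} and \eqref{incl}, the function
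$g(w)=\sum_i\tilde h_i(w/q)$ continues $-\log S_{\tilde\mu}$ to
$N(3d_\theta)$, and
\[
 |g'-\theta|\le\frac Cq\sum_i\ell_i=CL\theta.
\]
Here $C$ does not depend on $c_0$, so we may take $Cc_0\le1/2$. Lemma
\ref{comp} gives $\Delta(\tilde\mu,\mfy_\theta)\le CL$.
\end{proof}

\begin{rem}
For equal factors and $q\ge2$, part (1) gives
\begin{equation}\label{third}
 \Delta(\mu_{p,q},\mfy_{\gamma p/q})\le
 \frac C\gamma\Big(\frac1q+\frac1{\sqrt{\gamma pq}}\Big)\int|y-1|^3\rho(dy).
\end{equation}
For $q=1$, part (2) gives a bound in the free multiplicative CLT which is
linear in the third moments:
\[
 \Delta(\rho_1\boxtimes\dots\boxtimes\rho_p,\mfy_B)\le
 C\max(1,B^{-3/2})\sum_i\int|y-1|^3\rho_i(dy).
\]
\end{rem}

\subsection{The exact order}\label{secexact}
We come to the main theorem. Assuming mean one costs nothing, since a dilation
of $\rho$ only dilates $\mu_{p,q}$. The integer $k$ below is finite because
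$\mfy_\gamma$ is determined by its moments.

\begin{thm}\label{exact}
Let $\rho\in\PP$ have mean one and variance $\gamma\in(0,\infty)$, and suppose
$\rho\neq\mfy_\gamma$. Let $k\ge2$ be the largest integer such that
$m_j(\rho)=m_j(\mfy_\gamma)$ for all $j\le k$, and put
\[
 \varepsilon(T)=T^{2-k}\int|y-1|^k\min(1,|y-1|/T)\,\rho(dy).
\]
There are $c,C>0$, depending only on $\rho$, such that for all $p,q\in\N$,
\[
 c\,\varepsilon\big(\min(q,\sqrt{pq})\big)\le
 \Delta\Big(D_{1/q}\big((\rho^{\boxtimes p})^{\boxplus q}\big),
 \mfy_{\gamma p/q}\Big)
 \le C\,\varepsilon\big(\min(q,\sqrt{pq})\big).
\]
\end{thm}
\begin{proof}
In this proof, constants and the meaning of ``large $q$'' depend only on
$\rho$. Put $\mu=\mu_{p,q}$, $\theta=\gamma p/q$ and
$T=\min(q,\sqrt{\gamma pq})$. Then $T\to\infty$ as $q\to\infty$, uniformly in
$p$.

The function $\varepsilon(t)$ decreases to $0$, while $t^{k-1}\varepsilon(t)$
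is nondecreasing. So changing $t$ by a bounded factor changes $\varepsilon(t)$
by a bounded factor, and $\varepsilon(t)\ge ct^{1-k}$ for $t\ge1$. It suffices
to prove $\Delta(\mu,\mfy_\theta)\asymp\varepsilon(T)$. Let $1+X$ and $1+X_*$
have laws $\rho$ and $\mfy_\gamma$, and let $A_*=A_{\mfy_\gamma}$. We shall
use the expansion
\begin{equation}\label{taylor}
 A_\rho(\omega)=\sum_{j=2}^k\omega^{j-2}\,\E X^j
 +\omega^{k-1}\,\E\frac{X^{k+1}}{1-\omega X}
\end{equation}
and its analogues for other measures. In Steps 1--3, $q$ is large.

\emph{Step 1: the upper bound.} Truncate at $M=\sqrt{\gamma pq}/100\ge T/100$
as in the proof of Theorem \ref{BE}, and omit the index $i$. For $0\le j\le k$,
\begin{equation}\label{tails}
 \E[|X|^j;|X|>M]\le100\,M^{j-k}T^{k-2}\varepsilon(T).
\end{equation}
In particular $\mathbb P(|X|>M)\le C\varepsilon(T)/M^2$ and
$|a|\le C\varepsilon(T)/M\le1/2$. So \eqref{trunc} and \eqref{incl} hold, and
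the first two terms on the right of \eqref{trunc} are at most
$C\varepsilon(T)$. By \eqref{tails} we also have, for $2\le j\le k$,
\[
 |\E\widetilde X^j-\E X_*^j|=|\E\widetilde X^j-\E X^j|
 \le C|a|+\E[|X|^j;|X|>M]\le CT^{j-2}\varepsilon(T).
\]
Let $\omega\in\mfD_2(\tilde\rho,T)$. By \eqref{D2} and
$|\widetilde X|\le2|X|+1$, the last term of \eqref{taylor} for $\tilde\rho$
has modulus at most
\[
 CT^{2-k}\,\E\big[|\widetilde X|^k\min(1,|\widetilde X|/T)\big]
 \le C\varepsilon(T)+CT^{1-k}\le C\varepsilon(T).
\]
The corresponding term for $\mfy_\gamma$ is $O(T^{1-k})$. Therefore
$|A_{\tilde\rho}(\omega)-A_*(\omega)|\le C\varepsilon(T)$. Lemma \ref{exp}(2)
with $\gamma_*=\gamma$ gives $|\tilde h(z)-\gamma z|\le C|z|\varepsilon(T)$ on
$\mfD_1$. By Cauchy's estimate, $|\tilde h'-\gamma|\le C\varepsilon(T)$ on
$\mfD_0$. Lemma \ref{comp}, applied to $g(w)=p\tilde h(w/q)$, now yields
$\Delta(\tilde\mu,\mfy_\theta)\le C\varepsilon(T)$.

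\emph{Step 2: a lower bound for the transform.} We apply Lemma \ref{exp} to
$\rho$ itself. For large $t$, the set $\mfD_0(\rho,t)$ contains the half disc
$\{\re z<0,\ |z|<5/t\}$. So $h=-\log S_\rho$ continues analytically to such a
half disc, and $h'(z)\to\gamma$ as $z\to0$ within it. We claim that for small
$z$ with $\re z<0$,
\begin{equation}\label{low}
 |h(z)-\gamma z|\ge c|z|\,\varepsilon(1/|z|).
\end{equation}
Take $\omega$ from Lemma \ref{exp}(2). By \eqref{taylor},
\[
 A_\rho(\omega)-A_*(\omega)=\omega^{k-1}
 \Big[\E\frac{X^{k+1}}{1-\omega X}-\E\frac{X_*^{k+1}}{1-\omega X_*}\Big].
\]
If $\E|X|^{k+1}<\infty$, the bracket tends to $\E X^{k+1}-\E X_*^{k+1}\ne0$ by
\eqref{D2} and dominated convergence. In this case
$\varepsilon(1/|z|)\le C|z|^{k-1}$, so \eqref{low} follows.

Suppose that $\E|X|^{k+1}=\infty$. Since $|\arg\omega|\ge\pi/3$, the numbers
$1/(1-\omega x)$, $x>0$, lie in one sector of opening $2\pi/3$. The
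contributions of $X_*$ and of $\{X\le0\}$ to the bracket are bounded. Hence
its modulus is at least
\[
 \frac12\,\E\frac{|X|^{k+1}}{1+|\omega X|}-C.
\]
This expectation tends to infinity as $z\to0$, and it is comparable to
$|z|^{1-k}\varepsilon(1/|z|)$. Again \eqref{low} follows.

\emph{Step 3: the lower bound for $\Delta$.} Note that
$q/T=\max(1,\theta^{-1/2})$. By Step 2, the function $g(w)=ph(w/q)$ satisfies
$|g'-\theta|\le\theta/2$ on the half disc $\{\re w<0,\ |w|<4q/T\}$. By
\eqref{geom}, this half disc contains the connected open set
$W=\Omega_{2\theta}\cap\{\re w<0\}$. On $W$ we have
$\theta/2\le\im g(w)/\im w\le3\theta/2$, and so $f(w)=\log\frac w{1+w}-g(w)$
satisfies
\[
 \tfrac12\theta\im w\le\im f(w)<\pi.
\]
The identity $\Psi_\mu\big(\frac w{1+w}e^{-g(w)}\big)=w$ holds for small $w<0$,
and therefore in a complex neighbourhood of such a point. That neighbourhood
meets $W$. Hence $\Psi_\mu(e^{f(w)})=w$ throughout $W$.

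Choose $w_0=-\frac12+ib\in W$ such that
\[
 J(w_0)=\frac2b\arctan\frac1{2b}=3\theta.
\]
Then $\theta b|w_0|\asymp1$. Considering $b\le1$ and $b\ge1$ separately, we
see that $|w_0|\asymp q/T$. Put $u_0=e^{f(w_0)}$ and $w_1=\Psi_\theta(u_0)$.
The argument $\alpha$ of $u_0$ satisfies $\alpha\ge\theta b/2\ge c/|w_0|$.
Since $w_0=\Psi_\mu(u_0)$, integration by parts gives
\begin{align*}
 |w_1-w_0|&\le\Delta(\mu,\mfy_\theta)\int_0^\infty\frac{|u_0|\,dy}{|1-u_0y|^2}\\
 &=\frac{\pi-\alpha}{\sin\alpha}\,\Delta(\mu,\mfy_\theta)
 \le C|w_0|\,\Delta(\mu,\mfy_\theta).
\end{align*}
By Step 1, this is at most $|w_0|/2$ for large $q$. As $|1+w_0|=|w_0|$, both
$|w|$ and $|1+w|$ are then at least $|w_0|/2$ on the segment
$[w_0,w_1]\subset\C^+$. Moreover $|w_0|^{-2}\le J(w_0)=3\theta$. So on this
segment
\[
 |f_\theta'(w)|=\Big|\frac1{w(1+w)}-\theta\Big|\le13\theta.
\]
Since $f_\theta(w_1)=\log u_0=f(w_0)$, we obtain
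\[
 |g(w_0)-\theta w_0|=|f_\theta(w_1)-f_\theta(w_0)|
 \le C\theta|w_0|\,\Delta(\mu,\mfy_\theta).
\]
By \eqref{low} at $z=w_0/q$, the left side is at least
$c\theta|w_0|\varepsilon(T)$. This proves the lower bound for large $q$.

\emph{Step 4: the remaining values of $q$.} Fix $q$. Then
$\varepsilon(T)\asymp1$, so we only need $\inf_p\Delta(\mu,\mfy_\theta)>0$.
Since $\rho\ne\mfy_\gamma$, there is a small $t>0$ with
$\delta:=|h(-t/q)+\gamma t/q|>0$. Define $x$ by $H_\mu(x)=t$, and put
$t'=H_{\mfy_\theta}(x)$. Integration by parts gives
$|t-t'|\le\Delta(\mu,\mfy_\theta)$. By \eqref{Sdef},
\[
 \log\frac t{1-t}-ph(-t/q)=\log x=\log\frac{t'}{1-t'}+\frac{p\gamma t'}q.
\]
Dividing by $p$, we get
$\delta\le\big|\log\frac{t'}{1-t'}-\log\frac t{1-t}\big|+\gamma|t-t'|$. Thus
$|t-t'|$ is bounded below independently of $p$.
\end{proof}

In the original setting $p=q=n$ we obtain the following characterizations.

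\begin{cor}\label{diag}
Let $\rho\in\PP$ have mean one and variance $\gamma\in(0,\infty)$, and put
$\Delta_n=\Delta(\mu_{n,n},\mfy_\gamma)$.
\begin{enumerate}[{\rm (1)}]
\item $\Delta_n=O(1/n)$ if and only if $m_3(\rho)<\infty$.
\item For $0<\delta<1$, $\Delta_n=O(n^{-\delta})$ if and only if
$\rho((y,\infty))=O(y^{-2-\delta})$ as $y\to\infty$.
\end{enumerate}
\end{cor}
\begin{proof}
If $m_3(\rho)<\infty$, all four conditions hold, by \eqref{third} and Markov's
inequality. Otherwise $k=2$ and $\Delta_n\asymp\ell_\rho(n)$. Then
$n\ell_\rho(n)\to\infty$, which gives (1). Part (2) follows from
\[
 n^2\,\mathbb P(|X|>n)\le\ell_\rho(n)
 \le3\int_0^\infty y\min(1,y/n)\,\mathbb P(|X|>y)\,dy.\qedhere
\]
\end{proof}

\section{Limit distributions without moment assumptions}
\subsection{A criterion for the free and boolean cases}
Let $\rho_n\in\PP$, and let $p_n,q_n\to\infty$ be integers. Whenever
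$\rho_n((0,\infty))>1/(q_n+1)$, define $x_n>0$ and a finite measure $\tau_n$ by
\[
 H_{\rho_n}(x_n)=\frac1{q_n+1},\qquad
 \tau_n(dy)=p_nq_n\Big(\frac{y-1/q_n}{1+y}\Big)^2(D_{x_n}\rho_n)(dy).
\]
By \cite{BN08}, additive and multiplicative powers commute up to a dilation.
The next criterion is therefore related to those for infinitesimal
$\boxtimes$--arrays in \cite{BW08,CG2}. We give a direct proof, which assumes
no infinitesimality and produces the norming constants.

\begin{thm}\label{crit}
The following are equivalent.
\begin{enumerate}[{\rm (a)}]
\item For some $c_n>0$, the measures
$\mu_n=D_{c_n}((\rho_n^{\boxtimes p_n})^{\boxplus q_n})$ converge weakly to an
element of $\PP$.
\item For some $c_n>0$, the measures
$\nu_n=D_{c_n}((\rho_n^{\boxtimes p_n})^{\uplus q_n})$ converge weakly to an
element of $\PP$.
\item The measures $\tau_n$ are defined for large $n$, and converge weakly on
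$[0,\infty]$ to a finite measure $\tau$.
\end{enumerate}
In this case $c_n=(q_nx_n)^{p_n}/q_n$ gives $\mu_n\to\mfy[\tau]$ and
$\nu_n\to\mfs[\tau]$. Any other admissible norming sequence is asymptotic to a
positive constant multiple of this one.
\end{thm}
\begin{proof}
Write $p,q$ for $p_n,q_n$. By Proposition \ref{basic},
\[
 S_{\nu_n}\Big(\frac{-t}{1+t}\Big)=\Sigma_{\nu_n}(-t)
 =S_{\mu_n}\Big(\frac{-qt}{q+t}\Big),\qquad0<t<1,
\]
whenever either side is defined. By Lemma \ref{cont}, (a) and (b) are
equivalent with the same $c_n$, and the limits $\mu,\nu$ satisfy
$\Sigma_\nu=S_\mu$. The same lemma and $S_{D_c\mu}=S_\mu/c$ give the last
assertion of the theorem.

\emph{Step 1: an exact formula.} Suppose that $x_n$ exists. We integrate the
identity
\[
 \frac{ty}{1+ty}-\frac t{q+t}=\frac{tq}{(q+t)^2}
 \Big[(q+1)\frac{y-1/q}{1+y}+\frac{q(1-t)(y-1/q)^2}{(1+y)(1+ty)}\Big]
\]
against $D_{x_n}\rho_n$. The first term in the bracket has integral zero, by
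the choice of $x_n$. Hence
\begin{equation}\label{K}
 K_n(t):=qH_{\rho_n}(tx_n)=\frac{qt}{q+t}(1-e_n(t)),\qquad
 e_n(t)=\frac{q\,V_{\tau_n}(t)}{(q+t)\,p}.
\end{equation}
Put $b_n=\log\big((qx_n)^p/(qc_n)\big)$. When $K_n(t)<1$, \eqref{Sdef} and
Proposition \ref{basic} give
\[
 \log S_{\mu_n}(-K_n(t))=b_n+p\log\frac{1+te_n(t)/q}{1-e_n(t)}.
\]
For fixed $t$ we have $V_{\tau_n}(t)=O(\|\tau_n\|)$. So if $\|\tau_n\|=o(p)$,
then for each $t\in(0,1)$,
\begin{equation}\label{asym}
 K_n(t)\to t,\qquad
 \log S_{\mu_n}(-K_n(t))=b_n+V_{\tau_n}(t)+o(1)\|\tau_n\|.
\end{equation}

\emph{Step 2: {\rm (c)} implies {\rm (a)}.} Choose $c_n$ so that $b_n=0$. By
\eqref{asym}, the monotonicity of $S_{\mu_n}$ and the continuity of $V_\tau$,
we have $\log S_{\mu_n}(-t)\to V_\tau(t)$ on $(0,1)$. Lemma \ref{cont} gives
$\mu_n\to\mfy[\tau]$.

\emph{Step 3: {\rm (a)} implies {\rm (c)}.} Let $\mu_n\to\mu$, and fix
$0<t_1<t_2<1-\mu(\{0\})$. The $p$th power of
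$S_{\rho_n}(-t_2/q)/S_{\rho_n}(-t_1/q)$ has a limit in $(0,\infty)$, so this
ratio tends to $1$. Put $\xi_n=H_{\rho_n}^{-1}(t_1/q)$ and
$s_n=H_{\rho_n}^{-1}(t_2/q)/\xi_n$. By \eqref{Sdef}, $s_n\to t_2/t_1>1$. The
measure
\[
 \lambda_n(dy)=\frac q{t_1}\,\frac y{1+y}\,(D_{\xi_n}\rho_n)(dy)
\]
has mass one, and
\[
 qH_{\rho_n}(s\xi_n)=t_1s\Big(1-\int\frac{(s-1)y}{1+sy}\,\lambda_n(dy)\Big).
\]
At $s=s_n$ the left side is $t_2$, so the integral tends to $0$. This forces
$\lambda_n\to\delta_0$. Hence $qH_{\rho_n}(s\xi_n)\to t_1s$ locally uniformly
in $s>0$. It follows that $x_n$ exists for large $n$, that
$x_n/\xi_n\to1/t_1$, and that $K_n(2)\to2$. Since
$V_{\tau_n}(2)\ge\|\tau_n\|/2$, formula \eqref{K} shows that $\|\tau_n\|=o(p)$.

We may now use \eqref{asym}, which yields
\[
 V_{\tau_n}(t_2)-V_{\tau_n}(t_1)+o(1)\|\tau_n\|\longrightarrow
 \log\frac{S_\mu(-t_2)}{S_\mu(-t_1)}.
\]
For any finite measure $\tau$,
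\begin{equation}\label{Vprime}
 V_\tau'(t)=\int\Big(1+(t-1)\frac y{1+y}\Big)^{-2}\tau(dy),
\end{equation}
which is at least $\|\tau\|$ for $t\le1$. Hence $\|\tau_n\|$ is bounded. Since
$t_1,t_2$ were arbitrary, every weak limit point $\tau$ satisfies
$V_\tau'(t)=\frac d{dt}\log S_\mu(-t)$ for small $t$. This determines the real
analytic function $V'_\tau$ on $(0,\infty)$. Its Taylor coefficients at $t=1$
give the moments of $y/(1+y)\in[0,1]$ under $\tau$. So the limit point is
unique.
\end{proof}

The choices $p_n=n$ and $p_n=n-1$ below give the converses of the two parts of
the main theorem of \cite{SY13}.

\begin{cor}\label{conv}
Let $\rho_n=\rho\in\PP$, $q_n=n$ and $p_n/n\to1$. Then the conditions of
Theorem \ref{crit} hold if and only if $m_2(\rho)<\infty$.
\end{cor}
\begin{proof}
We have $x_n\to0$ and
\[
 \|\tau_n\|=\frac{p_n}n\int\Big(\frac{nx_ny-1}{1+x_ny}\Big)^2\rho(dy).
\]
If $m_1(\rho)<\infty$, then $nx_n\to1/m_1(\rho)$. If moreover
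$m_2(\rho)<\infty$, dominated convergence gives $\tau_n\to\gamma\delta_0$ with
$\gamma=m_2(\rho)/m_1(\rho)^2-1$.

Conversely, assume (a), and put $\phi(t)=\log S_\rho(-t)$. For a small fixed
$t>0$, Lemma \ref{cont} gives $\phi(2t/n)-\phi(t/n)=O(1/n)$. Summing over
$n=2^j$ shows that $\phi(0+)>-\infty$, that is, $m_1(\rho)<\infty$. Since
$\|\tau_n\|$ is bounded, Fatou's lemma gives $m_2(\rho)<\infty$.
\end{proof}

\subsection{The class of limit distributions}
Measures of infinite variance can have scaling limits when there are fewer
factors than summands.

\begin{exa}
Let $\rho_n=\rho$ with $\rho((y,\infty))\sim y^{-\alpha}$, where
$1\le\alpha<2$, and let $c>0$. If $\alpha>1$, assume $m_1(\rho)=1$ and
$p_n\sim cq_n^{\alpha-1}$; here $x_n\sim1/q_n$. If $\alpha=1$, assume
$p_n\sim c\log q_n$; here $H_\rho(x)\sim x\log(1/x)$ as $x\to0$, so
$x_n\sim1/(q_n\log q_n)$. In both cases $p_n/q_n\to0$ and
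$p_nq_n\rho((y/x_n,\infty))\to cy^{-\alpha}$. Integration by parts gives
$\limsup_n\tau_n([0,\delta])=O(\delta^{2-\alpha})$. Hence (c) holds with
\[
 \tau(dy)=c\alpha\,y^{1-\alpha}(1+y)^{-2}\,dy,\qquad
 V_\tau'(t)=c\,\Gamma(2-\alpha)\Gamma(1+\alpha)\,t^{\alpha-2}.
\]
Up to a dilation, the free limit has $S$--transform
\[
 \exp\Big(\frac{c\,\Gamma(2-\alpha)\Gamma(1+\alpha)}{\alpha-1}(-z)^{\alpha-1}\Big)
 \quad(\alpha>1),\qquad(-z)^c\quad(\alpha=1).
\]
The latter is the positive free stable law of index $1/(1+c)$
\cite[Appendix]{BP99}. The relation between regularly varying tails and the
$S$--transform is studied in \cite{KS22}.
\end{exa}

Finally, every $\tau$ occurs, and for a single measure $\rho$. The
construction adapts the idea of Doeblin's universal laws
\cite[Section XVII.9]{Fe71}.

\begin{thm}\label{univ}
There is $\rho\in\PP$ with the following property. For every finite measure
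$\tau$ on $[0,\infty]$ and every sequence of integers $p_n\to\infty$, there
are integers $q_n\uparrow\infty$ and constants $c_n>0$ such that
\[
 D_{c_n}\big((\rho^{\boxtimes p_n})^{\boxplus q_n}\big)\to\mfy[\tau],\qquad
 D_{c_n}\big((\rho^{\boxtimes p_n})^{\uplus q_n}\big)\to\mfs[\tau].
\]
Consequently, the possible limits in Theorem \ref{crit}{\rm (b)} are exactly
the $\boxtimes$--infinitely divisible laws in $\PP$, and those in {\rm (a)}
are exactly their images under the Bercovici--Pata bijection.
\end{thm}
\begin{proof}
Let $\mathcal N$ be the countable set of finitely supported measures on
$(0,\infty)$ with rational atoms and rational weights. Let $(\kappa_j)_{j\ge1}$
run through the elements of $\mathcal N$ of mass less than $1/2$, each one
infinitely often. Put $a_j=1-\int\frac y{1+y}\kappa_j(dy)\in(1/2,1]$.

Start with $\beta_0=\frac12\delta_1$ and $Q_0=1$. Given $\beta_{j-1}$, with
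first moment $M_j$ and largest atom $R_j$, choose an integer
$Q_j\ge\max(2^jQ_{j-1},\,jR_j/M_j)$, and set
\[
 \xi_j=\frac{a_j}{Q_jM_j},\qquad
 \beta_j=\beta_{j-1}+Q_j^{-1}D_{1/\xi_j}\kappa_j.
\]
The increasing limit of the $\beta_j$ has mass at most one. We obtain $\rho$
by placing the missing mass at $0$.

On $(0,\infty)$, the measure $Q_jD_{\xi_j}\rho$ is the sum of three parts: a
measure on $(0,1/j]$ with first moment $a_j$, the measure $\kappa_j$, and a
measure of mass at most $2^{-j}$. Let $j\to\infty$ through indices for which
$\kappa_j=\kappa$, and hence $a_j=a$, is fixed. Then
\[
 Q_jH_\rho(t\xi_j)\to at+\int\frac{ty}{1+ty}\,\kappa(dy).
\]
The limit is strictly increasing in $t$ and equals $1$ at $t=1$. So
$x(q):=H_\rho^{-1}(1/(q+1))$ satisfies $x(Q_j)/\xi_j\to1$. Put
\[
 \sigma_q(dy)=q\Big(\frac{y-1/q}{1+y}\Big)^2(D_{x(q)}\rho)(dy).
\]
Since $(y-1/q)^2\le y^2+q^{-2}$, the first part and the atom at $0$ contribute
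mass $O(1/j+1/Q_j)$ to $\sigma_{Q_j}$. The third part contributes at most
$2^{-j}$. Thus $\sigma_{Q_j}\to(\frac y{1+y})^2\kappa$ along these indices.

The weak topology on finite measures on $[0,\infty]$ is metrizable, and the
measures $(\frac y{1+y})^2\kappa$ with $\kappa\in\mathcal N$ are dense. As
$p_n\to\infty$, we can choose $\kappa^{(n)}\in\mathcal N$ of mass less than
$p_n/2$ with $(\frac y{1+y})^2\kappa^{(n)}\to\tau$. Applying the preceding
paragraph to $\kappa^{(n)}/p_n$, we find $q_n>q_{n-1}$ such that
$\tau_n=p_n\sigma_{q_n}$ is within distance $1/n$ of
$(\frac y{1+y})^2\kappa^{(n)}$. Then $\tau_n\to\tau$. Theorem \ref{crit} and
Proposition \ref{id} finish the proof.
\end{proof}

\subsection{Concluding remark}
Section 4 treats free and boolean sums alike, but the rates in Section 3
concern free sums only. The truncation there relies on \eqref{contr}, which we
do not have for $\uplus$. We leave open the exact rate in the boolean case.

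\end{document}
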